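\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts,bm}
\begin{document}

\title{Loop Calculus without Gauges:\\ the $q$-ary Loop Tower by Rank Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The loop tower of Chernyak and Chertkov \cite{07CC} expands the partition function of a $q$-ary graphical model over nested generalized loops. Its derivation changes the bases, the factor functions, the alphabet and the graph at every level. We give a derivation in which all four stay fixed. Each edge carries a matrix, and the Belief Propagation (BP) equations say that after a rank-one term is subtracted, this matrix annihilates the messages. This single relation removes the loose ends, nests the loops, and stops the tower after $q-1$ levels.
\end{abstract}

The plan is as follows. In Section \ref{sec:step} we write the BP equations for a model with arbitrary edge matrices and draw two consequences, a loop series and a drop in rank. Section \ref{sec:tower} obtains the tower by repeating this step, and then translates it into the language of \cite{07CC}, for every choice of gauges. Section \ref{sec:free} supplies the standard identification of the ground term with the Bethe approximation. In Section \ref{sec:con} we compare the proof with earlier ones and examine its only hypothesis, that the BP equations can be solved at each level.

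We work with a Forney-style model \cite{01For} on a finite graph $C_0$. Each edge $(ab)$ carries a variable $\sigma_{ab}=\sigma_{ba}\in\{0,\dots,q-1\}$. We write $b\in a$ for adjacent vertices and ${\bm\sigma}_a=(\sigma_{ab})_{b\in a}$. The partition function is
\begin{equation}
Z_{C_0}=\sum_{\bm\sigma}\prod_a f_a({\bm\sigma}_a).
\end{equation}
The factors may be complex unless stated otherwise, and $u\cdot v=u^Tv$ involves no conjugation. Subgraphs are identified with their edge sets. A generalized loop is a nonempty subgraph with no vertex of degree one, and $\Omega(C)$ is the set of generalized loops contained in $C$.

The theorem to be proved is formulated in \cite{07CC} through gauges. A gauge assigns to each edge two $q\times q$ matrices with $G_{ab}^TG_{ba}=I$, and turns $f_a$ into
\begin{equation}
f_a^G({\bm\tau}_a)=\sum_{{\bm\sigma}_a}f_a({\bm\sigma}_a)\prod_{b\in a}G_{ab}(\tau_{ab},\sigma_{ab}).
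\label{fG}
\end{equation}
It is a BP gauge if $f_a^G({\bm\tau}_a)=0$ whenever exactly one component of ${\bm\tau}_a$ is nonzero. Its ground term is $Z_{0;C_0}=\prod_af_a^G({\bm 0})$. For $C_1\in\Omega(C_0)$, restrict the $f_a^G$ to the letters $1,\dots,q-1$ on $C_1$ and to the letter $0$ elsewhere. This gives a $(q-1)$-ary model on $C_1$, with partition function $Z_{C_1}$. (Vertices outside $C_1$ remain as constant factors, which \cite{07CC} leaves implicit.) Choose a BP gauge for each such model, and continue. The loop tower theorem states that, \emph{for any such choices and $j=0,\dots,q-2$,}
\begin{equation}
Z_{C_j}=Z_{0;C_j}+\sum_{C_{j+1}\in\Omega(C_j)}Z_{C_{j+1}}.
\label{target}
\end{equation}
Quantities at level $j$ depend on the whole chain $C_1,\dots,C_j$. At level $q-1$ one letter is left, so $Z_{C_{q-1}}$ is a product over the vertices.

\section{Gauge-Free Formulation of Loop Calculus}
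\label{sec:step}

The loop series originates in \cite{06CCa,06CCb}. Like \cite{07SWW,11XZ,24EPM}, we obtain it by multiplying out a product of binomials. We do so for a class of models that contains the terms of its own loop series.

Give the two ends of each edge separate variables $x_{ab},x_{ba}$, and join them by a matrix $K_{ab}=K_{ba}^T$:
\begin{equation}
Z(K)=\sum_{\bm x}\prod_af_a({\bm x}_a)\prod_{(ab)}K_{ab}(x_{ab},x_{ba}).
\label{ZK}
\end{equation}
Unit matrices give $Z(I)=Z_{C_0}$. Given a vector $\epsilon_{ab}$ at each end of each edge, define the messages and the vertex weights by
\begin{align}
m_{ab}(x_{ab})&=\sum_{{\bm x}_a\setminus x_{ab}}f_a({\bm x}_a)\prod_{c\in a,\,c\neq b}\epsilon_{ac}(x_{ac}),\label{mess}\\
\rho_a&=\sum_{{\bm x}_a}f_a({\bm x}_a)\prod_{c\in a}\epsilon_{ac}(x_{ac})=m_{ab}\cdot\epsilon_{ab}.\nonumber
\end{align}
The BP equations for $K$, one for each ordered pair of neighbors, are
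\begin{equation}
K_{ab}m_{ba}=\rho_b\,\epsilon_{ab}.
\label{BP}
\end{equation}
For $K=I$ these are the ground-state equations of \cite{07CC}. We call a solution regular if all $\rho_a\neq0$. Put
\[
P_{ab}=\epsilon_{ab}\epsilon_{ba}^T,\qquad Q_{ab}=K_{ab}-P_{ab}.
\]
Since $P_{ab}m_{ba}=\rho_b\epsilon_{ab}$ identically, Eq.~(\ref{BP}) is the same as
\begin{equation}
Q_{ab}\,m_{ba}=0.
\label{key}
\end{equation}
We use this relation twice.

First, substitute $K=P+Q$ in Eq.~(\ref{ZK}) and multiply out. This gives $Z(K)=\sum_CZ(K^C)$, where $C$ runs over all sets of edges and $K^C$ equals $Q$ on $C$ and $P$ elsewhere. The empty set contributes $\prod_a\rho_a$. If a vertex $b$ meets $C$ in just one edge $(ab)$, then the sum over ${\bm x}_b$ in $Z(K^C)$ produces the factor $(Q_{ab}m_{ba})(x_{ab})=0$. Hence \emph{every solution of Eq.~(\ref{BP}) satisfies}
\begin{equation}
Z(K)=\prod_a\rho_a+\sum_{C\in\Omega(C_0)}Z(K^C).
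\label{series}
\end{equation}

Second, let the solution be regular, so that all $\epsilon_{ab}\neq0$. If $K_{ab}v=0$, then $\rho_a\,\epsilon_{ba}\cdot v=m_{ab}\cdot K_{ab}v=0$, and so $Q_{ab}v=0$. Thus $\ker Q_{ab}$ contains $\ker K_{ab}$. It also contains $m_{ba}$, which by Eq.~(\ref{BP}) is not in $\ker K_{ab}$. Since $P_{ab}$ has rank one, \emph{every regular solution satisfies}
\begin{equation}
\operatorname{rank}Q_{ab}=\operatorname{rank}K_{ab}-1.
\label{rank}
\end{equation}
This is an instance of Wedderburn's rank reduction \cite{34Wed,95CFG}.

\section{Loop Tower from Rank Reduction}
\label{sec:tower}

Each term $Z(K^C)$ of Eq.~(\ref{series}) is again of the form (\ref{ZK}), with the same graph and the same factors, so the step can be repeated. Start from $K^{(0)}=I$. Suppose that $j\le q-2$ and that $K^{(j)}$ has rank $q-j$ on $C_j$ and rank one elsewhere. Take a regular solution for $K^{(j)}$. By Eq.~(\ref{rank}), $Q$ vanishes outside $C_j$, so only loops inside $C_j$ contribute to Eq.~(\ref{series}):
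\begin{equation}
Z(K^{(j)})=\prod_a\rho_a+\sum_{C_{j+1}\in\Omega(C_j)}Z(K^{(j+1)}).
\label{tower}
\end{equation}
Here $K^{(j+1)}=(K^{(j)})^{C_{j+1}}$. By Eq.~(\ref{rank}) again, it has rank $q-j-1$ on $C_{j+1}$ and rank one elsewhere, which continues the induction. At $j=q-1$ all ranks equal one, and Eq.~(\ref{ZK}) factorizes over the vertices. This completes the tower.

The rest of the section translates the result into the form (\ref{target}). A matrix of rank $r$ has a rank factorization $K_{ab}=g_{ab}^Tg_{ba}$, where $g_{ab}$ and $g_{ba}$ each have $r$ independent rows. Inserting it in Eq.~(\ref{ZK}) and summing over ${\bm x}$ first gives
\begin{equation}
Z(K)=\sum_{\bm\tau}\prod_af_a^g({\bm\tau}_a),
\label{absorb}
\end{equation}
with $f^g_a$ defined by Eq.~(\ref{fG}) and $\tau_{ab}=\tau_{ba}$ taking $r$ values. So rank is alphabet size, and $Z(K^{(j)})$ is the partition function of a $(q-j)$-ary model on $C_j$.

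Now let $G$ be any BP gauge. Call its zeroth rows $\epsilon_{ab}^T$, let $g_{ab}$ consist of the remaining rows, and take $K=I$. Then $f_a^G({\bm 0})=\rho_a$, and the two conditions defining a BP gauge read
\begin{equation}
Q_{ab}=g_{ab}^Tg_{ba},\qquad g_{ba}m_{ba}=0.
\label{dict}
\end{equation}
They imply Eq.~(\ref{key}), and Eq.~(\ref{absorb}) gives $Z(I^{C_1})=Z_{C_1}$. Thus Eq.~(\ref{series}) is Eq.~(\ref{target}) for $j=0$. Neither positivity nor regularity was used, so the same applies to every reduced model. This proves Eq.~(\ref{target}) for all $j$ and all BP gauges. Conversely, every regular solution for $K=I$ extends to a BP gauge. Indeed, by Eq.~(\ref{rank}) a rank factorization of $Q_{ab}$ has $q-1$ rows, and since $g_{ab}^T$ is injective, Eq.~(\ref{key}) gives $g_{ba}m_{ba}=0$.

For regular solutions the recursions (\ref{target}) and (\ref{tower}) agree term by term. To see this, take rank factorizations $K_{ab}=g_{ab}^Tg_{ba}$, and mark by a tilde the quantities of the model $f^g$ with unit edge matrices. The substitution $\epsilon_{ab}=g_{ab}^T\tilde\epsilon_{ab}$ gives
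\[
\tilde\rho_a=\rho_a,\quad \tilde m_{ab}=g_{ab}m_{ab},\quad Q_{ab}=g_{ab}^T\tilde Q_{ab}\,g_{ba}.
\]
Hence $Q_{ab}m_{ba}=g_{ab}^T\tilde Q_{ab}\tilde m_{ba}$, and $\epsilon$ is a solution exactly when $\tilde\epsilon$ is. Every regular $\epsilon$ arises in this way, because Eq.~(\ref{BP}) places $\epsilon_{ab}$ in the range of $g_{ab}^T$. On a one-letter edge $\tilde\epsilon_{ab}\tilde\epsilon_{ba}=1$, so both numbers can be rescaled to $1$ and the edge deleted. Finally, rank factorizations of $\tilde P$ and $\tilde Q$, composed with $g$, are rank factorizations of $P$ and $Q$. The correspondence therefore passes to the next level. In particular, the freedom in the excited rows of the gauges has no effect on the terms of the tower.

\section{Ground Term and the Bethe Free Energy}
\label{sec:free}

For completeness we add the variational description of the lowest level. The arguments are standard \cite{05YFW}, and the proof above does not use them. Here $K=I$ and all $f_a$ are positive.

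A positive solution exists. The map $\epsilon_{ab}\mapsto m_{ba}/\sum_xm_{ba}(x)$ is a continuous self-map of a product of probability simplices, with positive values, so it has a positive fixed point by Brouwer's theorem. Rescale this point so that $\epsilon_{ab}\cdot\epsilon_{ba}=1$. Then $m_{ba}$ is still proportional to $\epsilon_{ab}$, with coefficient $m_{ba}\cdot\epsilon_{ba}=\rho_b$.

Consider positive vectors with $\epsilon_{ab}\cdot\epsilon_{ba}=1$, a normalization that every regular solution obeys. Define the beliefs
\begin{equation}
b_a=\rho_a^{-1}f_a\prod_{b\in a}\epsilon_{ab},\qquad b_{ab}=\epsilon_{ab}\epsilon_{ba},
\label{beliefs}
\end{equation}
with pointwise products. The marginal of $b_a$ on $(ab)$ is $\epsilon_{ab}m_{ab}/\rho_a$. So Eq.~(\ref{BP}) says precisely that the beliefs are compatible, meaning that this marginal equals $b_{ab}$. It also says that $\epsilon$ is a stationary point of
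\[
{\cal F}(\epsilon)=-\sum_a\ln\rho_a+\sum_{(ab)}\ln(\epsilon_{ab}\cdot\epsilon_{ba}),
\]
since $\partial{\cal F}/\partial\epsilon_{ab}=\epsilon_{ba}-m_{ab}/\rho_a$ at normalized points. As ${\cal F}$ is invariant under rescaling each vector, these are also the stationary points of $-\ln\prod_a\rho_a$ under the normalization.

The Bethe free energy is defined on positive, normalized, compatible beliefs by
\[
\Phi=\sum_a\sum_{{\bm\sigma}_a}b_a\ln\frac{b_a}{f_a}-\sum_{(ab)}\sum_{\sigma_{ab}}b_{ab}\ln b_{ab}.
\]
The constraints are affine, so a point is stationary exactly when Lagrange multipliers exist. If the multipliers for compatibility are written as $\ln\epsilon_{ab}(\sigma_{ab})$, the multiplier equations are Eqs.~(\ref{beliefs}), after normalization. Moreover, $b_a$ determines each $\epsilon_{ab}$ up to scale. The stationary points of $\Phi$ thus correspond one-to-one to positive BP solutions up to rescaling. When Eqs.~(\ref{beliefs}) are substituted in $\Phi$, the terms in $\ln\epsilon_{ab}$ cancel by compatibility, leaving $\Phi=-\ln Z_{0;C_0}$.

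For $q=2$ the loop terms are also explicit in the beliefs. Let $s_{ab}(x)$ be $1-2x$ minus its mean under $b_{ab}$, and let $w_{ab}$ be its variance. Checking the four entries gives $Q_{ab}(x,y)=P_{ab}(x,y)s_{ab}(x)s_{ab}(y)/w_{ab}$. This yields the binary formula of \cite{06CCa,06CCb},
\[
\frac{Z_{C_1}}{Z_{0;C_0}}=
\frac{\prod_a\sum_{{\bm\sigma}_a}b_a({\bm\sigma}_a)\prod_{b:(ab)\in C_1}s_{ab}(\sigma_{ab})}{\prod_{(ab)\in C_1}w_{ab}}.
\]

\section{Discussion and Conclusions}
\label{sec:con}

The shortest earlier proofs known to us treat the lowest level only. They are the binomial expansions of \cite{07SWW,11XZ} and, closest to ours, the projector argument of Evenbly et al.\ \cite{24EPM}, reviewed in \cite{26TGM}. There one normalizes the messages, splits the identity into two complementary projectors, and observes that loose ends vanish. Our derivation of Eq.~(\ref{series}) is that argument, freed from normalization and idempotence, and for a single level we claim no further gain. Edge operators and recursive projector splittings appear in \cite{25EGC}. The gauge method is treated as a holographic transformation in \cite{11FV} and in \cite{13Mor}, which gives explicit excited gauges.

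The simplification is in the tower. On every loop of every level, the gauge derivation completes the messages to dual bases, transforms the factors, and passes to a new graph and alphabet. Iterating the projector argument likewise requires passing to a new model on the excited spaces. In the derivation of Eq.~(\ref{tower}) all of this is replaced by the kernel inclusion behind Eq.~(\ref{rank}), and the nesting and the height of the tower both follow from counting ranks. Bases enter only in the translation back to Eq.~(\ref{target}).

Like \cite{07CC}, we have taken the BP solutions at the higher levels as given. Mori \cite{13Mor} remarks that the recursion can meet difficulties. We close with three observations on this point, none of which is needed for the proof.

(1) The hypothesis cannot be dropped, even for positive models. Take a triangle with $q=3$ and, going around it, let every factor be the matrix
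\[
M=\begin{pmatrix}3&4&1\\2&1&5\\3&3&2\end{pmatrix}=3\,{\bm 1}{\bm 1}^T-I+uv^T,
\]
where $u=(1,-1,0)^T$ and $v=(1,1,-2)^T$. The vectors ${\bm 1},u,v$ are mutually orthogonal. Thus $M^3{\bm 1}=512\cdot{\bm 1}$, while on ${\bm 1}^\perp$ the matrix $M^3$ acts as $-I+3uv^T$, a nontrivial Jordan block. On a cycle, a gauge conjugates the product of the factors, and a BP gauge makes each factor block diagonal with a leading $1\times1$ block. A complete tower would therefore diagonalize $M^3$, which is impossible.

(2) It is asked in \cite{07CC} whether the excited gauges can be chosen to keep the higher-level factors positive. In general they cannot. In the same example $Z_{C_0}=\operatorname{tr}M^3=510$. The ground term of any BP gauge is an eigenvalue of $M^3$ that splits off as a block, so it equals $512$. Hence $Z_{C_1}=-2$ for every BP gauge.

(3) Over $\mathbb C$ the hypothesis holds generically: for any graph, the models with a complete regular tower contain a nonempty Zariski-open set. They therefore include almost every positive model. We argue by induction on $q$, the case $q=1$ being trivial. Let $L$ be the linear space of models for which the identity is a BP gauge. For each loop, the entries of the reduced factors are distinct coordinates on $L$. By induction, all models in some dense open $U\subset L$ have complete regular towers, and so do their gauge transforms. The map $(G,f)\mapsto f^G$ on pairs with $f\in L$ has an irreducible domain. By Sections \ref{sec:tower} and \ref{sec:free} its image contains all positive models, so it is Zariski dense. The image of the pairs with $f\in U$ is then dense too. It contains a nonempty open set by Chevalley's theorem, which says that the image of a morphism of complex varieties contains a dense open subset of its closure.

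\end{document}
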